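\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\XXi}{\partial\mathcal{X}_i}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wa}{\widetilde{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Affine diffusions on polyhedra without a canonical form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spreij and Veerman characterized the affine drifts and diffusion matrices for
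which a convex polyhedron carries a unique strong solution of an associated
stochastic differential equation. We give a short proof of their theorem. The
square root of the diffusion matrix is given by a single formula, and
invariance is verified path by path. No canonical form and no separation
theorem is needed. We also give short proofs of their theorems for parabolic
and conical state spaces.
\end{abstract}

\section{Introduction}

Since the work of Duffie and Kan \cite{dk}, affine diffusions have been a
standard model for interest rates. They solve a stochastic differential
equation (SDE) whose drift $\mu$ and diffusion matrix $\theta$ are affine
functions of the state. To construct such a process on a given set
$\cX\subset\R^p$, one needs a square root $\sigma$ of $\theta$ for which
\begin{itemize}
\item solutions that start in $\cX$ remain there,
\item pathwise uniqueness holds, although $\sigma$ is in general not Lipschitz
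continuous at the boundary.
\end{itemize}

For the canonical state space $\R^m_{\geq0}\times\R^{p-m}$ this is classical,
see \cite{ds,dfs,fm}. Spreij and Veerman \cite{sv} settled the case of an
arbitrary convex polyhedron with non-empty interior. By their Theorem~4.3, a
suitable $\sigma$ exists precisely when on each facet the diffusion is
tangential and the drift does not point outward. Later results of Filipovi\'c
and Larsson \cite{fl} and of Abi Jaber, Bouchard and Illand \cite{abi} give
invariance for much more general sets. These produce weak solutions, and leave
aside the choice of a square root with pathwise uniqueness. The proof in
\cite{sv} is the only one of the full statement that we know of. It constructs
coordinates in which $\theta$ is block-diagonal, rewrites the drift by means of
Farkas-type results, and then applies an invariance theorem for the orthant to
an auxiliary SDE.

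The proof in the present paper avoids all three steps. Put the origin inside
the polyhedron and write the latter as $\{x:1+\gamma_ix\geq0\text{ for all }i\}$.
Suppose for the moment that $S=\theta(0)^{1/2}$ is invertible. Tangency of the
diffusion says that $\gamma_iS$ is an \emph{eigenvector} of
$S^{-1}\theta(x)S^{-1}$ with eigenvalue $1+\gamma_ix$. Taking a matrix square
root preserves eigenvectors. Hence for
\[
\sigma(x)=S\,\bigl(S^{-1}\theta(x)S^{-1}\bigr)^{1/2}
\]
the noise in each $1+\gamma_iX$ is of scalar square-root type, which yields
pathwise uniqueness. If negative eigenvalues are replaced by zero, this noise
vanishes beyond the $i$-th facet. Invariance then becomes a deterministic
matter: a path cannot catch up with an expanding dilation of the polyhedron.

What is new here is this formula for $\sigma$ and its combination with the
dilation argument. The other ingredients are known. The identity
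\eqref{eq:divide} below and the order in which uniqueness is proved, first for
$\gamma X$ and then for $X$, come from \cite{sv}. The observation on the kernel
of $\theta(0)$ in Proposition~\ref{prop:root} occurs in Kr\"uhner and Larsson
\cite[proof of Proposition~3.4]{kl}. Necessity by the maximum principle and the
truncation of negative eigenvalues can be found in \cite{fl}.
Proposition~\ref{prop:suf} combines the usual barrier argument for differential
inequalities with the idea of \cite[Lemma~B.1]{fm} to impose conditions outside
the state space. Lemma~\ref{lem:yw} is the estimate of Yamada and Watanabe
\cite{yw}. All of these are proved below, so that we rely only on textbook
stochastic calculus.

Section~\ref{sec:def} fixes the setting, and Section~\ref{sec:inv} contains two
elementary facts on invariance. The main theorem is proved in
Section~\ref{sec:poly}. Section~\ref{sec:quad}, on which the main theorem does
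not depend, proves the other two theorems of \cite{sv}, for the parabola and
the open cone. We do not revisit the propositions in \cite{sv} on
diagonalization or on the classification of quadrics. The uniqueness lemma is
in Appendix~\ref{sec:app}.

\section{Definitions, approach and notation}\label{sec:def}

Consider the SDE
\begin{equation}\label{eq:SDE}
\dd X_t=\mu(X_t)\,\dd t+\sigma(X_t)\,\dd W_t,\qquad X_0=x_0,
\end{equation}
where $W$ is a $p$-dimensional Brownian motion and $\mu:\R^p\to\R^p$,
$\sigma:\R^p\to\R^{p\times p}$ are continuous and of at most linear growth. A
weak solution exists for every $x_0$ \cite[Theorems~IV.2.3 and~IV.2.4]{iw}. If
pathwise uniqueness holds for the initial value $x_0$, then there is a unique
strong solution starting at $x_0$ \cite[Corollary~5.3.23]{ks}. We write
\[
\cG f=\nabla f\,\mu+\tfrac12\tr(\nabla^2f\,\sigma\sigma^\top)
\]
for the generator, where $\nabla f$ is a row vector. The following terminology
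is that of \cite{sv}.

\begin{definition}
A set $\cX\subset\R^p$ is \emph{stochastically invariant} if for each
$x_0\in\cX$ some weak solution to \eqref{eq:SDE} stays in $\cX$ almost surely.
We call \eqref{eq:SDE} an \emph{affine SDE} with drift $\mu$, diffusion matrix
$\theta$ and state space $\cX$ if it has a unique strong solution, $\cX$ is
stochastically invariant, and on $\cX$ we have
\begin{equation}\label{eq:affine}
\mu(x)=ax+b,\qquad
\sigma(x)\sigma(x)^\top=\theta(x)=A^0+\sum_{i=1}^pA^ix_i,
\end{equation}
with $a\in\R^{p\times p}$, $b\in\R^p$ and symmetric $A^i\in\R^{p\times p}$.
\end{definition}

In Sections~\ref{sec:poly} and~\ref{sec:quad} the affine functions $\mu$ and
$\theta$ are given on all of $\R^p$, and the task is to find $\sigma$. For the
polyhedron and the parabola we obtain strong existence and uniqueness for every
$x_0\in\R^p$.

\subsection*{Matrix notation}
For index sets $I$ and $J$, the matrices $A_I$, $A^J$ and $A_{IJ}$ consist of
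the rows in $I$, the columns in $J$, and the entries in $I\times J$ of $A$,
respectively. The unit vectors are $e_1,\dots,e_p$, and $A\geq0$ means that $A$
is positive semi-definite. Throughout,
\[
h(r)=\sqrt{\max(r,0)},\qquad\text{so that}\qquad (h(r)-h(s))^2\leq|r-s|.
\]
If $A=O\diag(\lambda_1,\dots,\lambda_p)O^\top$ with $O$ orthogonal, we put
$h(A)=O\diag(h(\lambda_1),\dots,h(\lambda_p))O^\top$. The map $A\mapsto h(A)$
is continuous, because $h$ is a locally uniform limit of polynomials. Moreover
$\|h(A)\|\leq\|A\|^{1/2}$ in operator norm, $h(A)^2=A$ if $A\geq0$, and for a
row vector $w$,
\begin{equation}\label{eq:eigen}
wA=\lambda w\quad\Longrightarrow\quad w\,h(A)=h(\lambda)\,w.
\end{equation}
Finally, an affine function that is non-negative on a line is constant in the
direction of that line. The same follows for positive semi-definite
matrix-valued affine functions, by passing to quadratic forms.

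\section{Stochastic invariance}\label{sec:inv}

We begin with a necessary condition.

\begin{prop}\label{prop:nec}
Let $\cX$ be closed and stochastically invariant, and let $f\in C^2(\R^p)$ be
non-negative on $\cX$. If $x\in\cX$ and $f(x)=0$, then
$\nabla f(x)\sigma(x)=0$ and $\cG f(x)\geq0$.
\end{prop}

\begin{proof}
Let $X$ be an $\cX$-valued solution starting at $x$, and put
$g=1-e^{-\lambda f}$ with $\lambda>0$. Suppose $\cG g<0$ on a closed ball
around $x$, and let $\tau$ be the minimum of $1$ and the exit time from this
ball. Then It\^o's formula gives the contradiction
$0\leq\E g(X_\tau)=\E\int_0^\tau\cG g(X_t)\,\dd t<0$. Hence
\[
0\leq\lambda^{-1}\cG g(x)=\cG f(x)-\tfrac12\lambda\|\nabla f(x)\sigma(x)\|^2
\]
for all $\lambda>0$, which implies both assertions.
\end{proof}

The sufficient condition concerns only the most violated constraint.

\begin{prop}\label{prop:suf}
Let $\cX=\bigcap_{i=1}^q\{f_i\geq0\}$ with $f_i\in C^2(\R^p)$. Suppose that for
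some $K\in\R$ and all $i$,
\begin{align}
\nabla f_i(x)\sigma(x)&=0&&\text{if }f_i(x)<0,\label{eq:suf1}\\
\cG f_i(x)&\geq Kf_i(x)&&\text{if }f_i(x)=\min\nolimits_jf_j(x)<0.\label{eq:suf2}
\end{align}
Then every solution to \eqref{eq:SDE} that starts in $\cX$ stays in $\cX$.
\end{prop}

\begin{proof}
Almost surely, a continuous local martingale is constant on every interval on
which its quadratic variation is constant \cite[Proposition~IV.1.13]{ry}. So by
\eqref{eq:suf1} and It\^o's formula, for almost every path, $f_i(X_t)$ is
differentiable with derivative $\cG f_i(X_t)$ at all times $t$ where it is
negative.

Fix such a path and let $\eta(t)=\varepsilon e^{(K+1)t}$ with $\varepsilon>0$.
The functions $f_j(X_t)+\eta(t)$ are positive at $t=0$. Suppose $\tau$ is the
first time that one of them, say the $i$-th, vanishes. Then
$f_i(X_\tau)=\min_jf_j(X_\tau)=-\eta(\tau)$. By \eqref{eq:suf2} the derivative
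of this function at $\tau$ is at least $-K\eta(\tau)+(K+1)\eta(\tau)>0$. This
is impossible, since it is positive before $\tau$ and zero at $\tau$. Thus
$f_j(X_t)>-\eta(t)$ for all $j$ and $t$. Let $\varepsilon\downarrow0$.
\end{proof}

\section{Polyhedral state space}\label{sec:poly}

In this section
\begin{equation}\label{eq:poly}
\cX=\bigcap_{i=1}^q\{u_i\geq0\},\qquad u_i(x)=\gamma_ix+\delta_i,
\end{equation}
where $\gamma_i$ is the $i$-th row of $\gamma\in\R^{q\times p}$. The facets are
$\XXi=\cX\cap\{u_i=0\}$. As in \cite{sv}, we assume that $\cX$ has non-empty
interior, that $\theta\geq0$ on $\cX$, and that the description is
\emph{minimal}, i.e.\ none of the inequalities can be omitted. Nothing is
assumed about the rank of $\gamma$ or of $\theta$.

By a translation we may suppose that $0$ is an interior point. Minimality gives
$\gamma_i\neq0$, so $u_i(0)>0$, and after rescaling
\[
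u_i(x)=1+\gamma_ix.
\]
Let $S=\theta(0)^{1/2}$. Its pseudo-inverse $S^\dagger$ is obtained by
inverting the non-zero eigenvalues, and $\Pi=SS^\dagger=S^\dagger S$ is the
orthogonal projection onto $(\ker S)^\perp$. For all $x\in\R^p$ we define
\begin{equation}\label{eq:sigma}
H(x)=S^\dagger\theta(x)S^\dagger,\qquad \sigma(x)=S\,h(H(x)).
\end{equation}
This $\sigma$ is continuous and of at most linear growth.

\begin{prop}\label{prop:root}
We have $\sigma\sigma^\top=\theta$ on $\cX$. If $\gamma_i\theta=0$ on $\XXi$,
then
\begin{equation}\label{eq:key}
\gamma_i\sigma(x)=h(u_i(x))\,\gamma_iS\qquad\text{for all }x\in\R^p.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $Sw=0$. For $x$ near $0$ the matrices $\theta(x)$ and
$\theta(-x)$ are positive semi-definite with sum $2S^2$, so $\theta(x)w=0$. As
$\theta$ is affine, this holds for all $x$. Therefore
$\theta=\theta\Pi=\Pi\theta$. On $\cX$ we have $H\geq0$, whence
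$\sigma\sigma^\top=SHS=\Pi\theta\Pi=\theta$.

\emph{Step 2.} By minimality there is a point at which $u_i<0$ and $u_j\geq0$
for all $j\neq i$. The segment joining it to $0$ meets $\{u_i=0\}$ in a point
where $u_j>0$ for all $j\neq i$. So $\XXi$ contains a non-empty relatively open
subset of the hyperplane $\{u_i=0\}$, and the affine function $\gamma_i\theta$
vanishes on this hyperplane. It is thus $u_i$ times a constant vector, which we
read off at $x=0$:
\begin{equation}\label{eq:divide}
\gamma_i\theta(x)=u_i(x)\,\gamma_iS^2.
\end{equation}
Consequently
\[
\gamma_iS\,H(x)=\gamma_i\Pi\theta(x)S^\dagger=\gamma_i\theta(x)S^\dagger
=u_i(x)\,\gamma_iS,
\]
and \eqref{eq:key} follows from \eqref{eq:eigen}.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.3]{sv}}]\label{th:poly}
The polyhedron \eqref{eq:poly} is the state space of an affine SDE with drift
$\mu$ and diffusion matrix $\theta$ if and only if
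\begin{equation}\label{eq:adm}
\gamma_i\theta(x)=0\quad\text{and}\quad\gamma_i\mu(x)\geq0
\qquad\text{for all $i$ and all }x\in\XXi.
\end{equation}
In that case one can take $\sigma$ as in \eqref{eq:sigma}.
\end{theorem}

\begin{proof}
For necessity apply Proposition~\ref{prop:nec} to $f=u_i$. Conversely, assume
\eqref{eq:adm} and define $\sigma$ by \eqref{eq:sigma}.

\emph{Step 1: invariance.} We use Proposition~\ref{prop:suf} with $f_i=u_i$.
Condition \eqref{eq:suf1} is contained in \eqref{eq:key}. Suppose
$u_i(x)=\min_ju_j(x)=-\eta<0$ and put $x'=x/(1+\eta)$. Since
$u_j(x')=(u_j(x)+\eta)/(1+\eta)$, we have $x'\in\XXi$. Hence
\[
0\leq(1+\eta)\,\gamma_i\mu(x')=\gamma_i\mu(x)+\eta\,\gamma_ib,
\]
which gives \eqref{eq:suf2} with $K=\max_j\gamma_jb$.

\emph{Step 2: pathwise uniqueness.} If $\gamma w=0$, then $\cX$ and each of its
facets contain a line with direction $w$. As $\theta\geq0$ on $\cX$ and
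$\gamma_i\mu\geq0$ on $\XXi$, the functions $\theta$ and $\gamma_i\mu$ are
constant in this direction. So $\sigma(x)$ depends only on $\gamma x$, and
$\gamma a=\wa\gamma$ for some matrix $\wa$.

Let $X$ and $\wX$ be solutions with the same Brownian motion and the same
initial value in $\R^p$. By \eqref{eq:key}, the process
$Z=\gamma(X-\wX)=u(X)-u(\wX)$ satisfies
\[
\dd Z_i=(\wa Z)_i\,\dd t+\bigl(h(u_i(X))-h(u_i(\wX))\bigr)\gamma_iS\,\dd W.
\]
The square of the scalar factor in front of $\gamma_iS$ is at most $|Z_i|$, so
$Z=0$ by Lemma~\ref{lem:yw}. Then $\sigma(X)=\sigma(\wX)$, so that
$\dd(X-\wX)=a(X-\wX)\,\dd t$ and $X=\wX$.
\end{proof}

\begin{remark}
The non-zero vectors among the $\gamma_iS$ are eigenvectors of the symmetric
matrix $H(x)$, with distinct eigenvalues for generic $x$. They are therefore
orthogonal. This explains the diagonal block in the canonical form of
\cite[Proposition~4.1]{sv}, although the proof above never uses it.
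\end{remark}

\section{Quadratic state space}\label{sec:quad}

\subsection{Parabolic state space}

Let $1<q\leq p$, $Q=\{2,\dots,q\}$ and $R=\{q+1,\dots,p\}$. Write $y=x_Q$,
$z=x_R$ and
\[
\Phi(x)=x_1-y^\top y,\qquad\cX=\{\Phi\geq0\}.
\]
We assume that $\theta\geq0$ on $\cX$. (In \cite{sv} the stronger assumption
$\cX=\{\theta\geq0\}$ is made.) The square root below is of the same triangular
type as the one in \cite{sv}, but we find it without classifying the possible
matrices $\theta$.

\begin{prop}\label{prop:root2}
Suppose $\nabla\Phi\,\theta=0$ on $\partial\cX$. Then $\theta_{QQ}=c\,\Id$ for
a constant $c\geq0$. Moreover, there is a continuous $\sigma$ of at most linear
growth, not depending on $z$, such that $\sigma\sigma^\top=\theta$ on $\cX$ and
\begin{equation}\label{eq:key2}
\nabla\Phi\,\sigma=2\sqrt c\,h(\Phi)\,e_1^\top,\qquad
\sigma_Q=\sqrt c\,\Id_Q\qquad\text{on }\R^p.
\end{equation}
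\end{prop}

\begin{proof}
\emph{Step 1.} Divide the entries of $\nabla\Phi\,\theta$ by $\Phi$, as
polynomials in $x_1$. The remainders depend only on $(y,z)$, so they vanish by
assumption. The quotients are constant, because the entries have total degree
at most $2$. Thus for some $v\in\R^p$,
\begin{equation}\label{eq:divide2}
\nabla\Phi(x)\theta(x)=\theta_1(x)-2y^\top\theta_Q(x)=\Phi(x)v^\top.
\end{equation}
Since $\cX$ contains lines in all $z$-directions, $\theta$ does not depend on
$z$. Comparing the terms $x_1y_k$ in \eqref{eq:divide2} shows that $\theta_Q$
does not depend on $x_1$. So $\theta_{QQ}$ is an affine function of $y$ that is
positive semi-definite for every $y$, hence a constant $C\geq0$. In the columns
$Q$ the left side of \eqref{eq:divide2} is now affine, which forces $v_Q=0$ and
$\theta_{1Q}=2y^\top C$. The first column then reads
$\theta_{11}(x)-4y^\top Cy=v_1\Phi(x)$, so $C=c\,\Id$ with $v_1=4c$. In
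summary,
\begin{equation}\label{eq:gram}
\nabla\Phi\,\theta\,\nabla\Phi^\top=4c\,\Phi,\qquad
\nabla\Phi\,\theta^Q=0,\qquad\theta_{QQ}=c\,\Id.
\end{equation}

\emph{Step 2.} Define a $(p\times q)$-matrix by
$T=c^{-1/2}\bigl(\tfrac12h(\Phi)v,\ \theta^Q\bigr)$ if $c>0$, and by $T=0$ if
$c=0$. We claim that on $\cX$ the matrix $\Delta=\theta-TT^\top$ is positive
semi-definite and that its first $q$ columns vanish. For $c=0$ this follows
from \eqref{eq:gram} and $\theta\geq0$. For $c>0$ and $\Phi>0$, put
\[
G=c^{-1/2}\bigl(\tfrac12\Phi^{-1/2}\nabla\Phi^\top,\ e_2,\dots,e_q\bigr).
\]
Then $T=\theta G$ and $G^\top\theta G=\Id$. Hence $\Delta G=0$ and
$\Delta=(\Id-TG^\top)\theta(\Id-TG^\top)^\top\geq0$. The columns of $G$ span
$\R^q\times\{0\}$, so the claim holds on $\{\Phi>0\}$, and on $\cX$ by
continuity.

Now let $\sigma$ have $T$ as its first $q$ columns and
$\binom{0}{h(\Delta_{RR})}$ as its remaining columns. By the claim,
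$\sigma\sigma^\top=\theta$ on $\cX$. The growth is at most linear since
$h(\Phi(x))\leq|x_1|^{1/2}$. Finally, \eqref{eq:key2} follows from $v_1=4c$,
$v_Q=0$ and \eqref{eq:gram}.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.8]{sv}}]
The set $\cX=\{\Phi\geq0\}$ is the state space of an affine SDE with drift
$\mu$ and diffusion matrix $\theta$ if and only if
\[
\nabla\Phi\,\theta=0\quad\text{and}\quad\nabla\Phi\,\mu\geq\tr\theta_{QQ}
\qquad\text{on }\partial\cX.
\]
\end{theorem}

\begin{proof}
For necessity apply Proposition~\ref{prop:nec} to $f=\Phi$. Conversely, take
$\sigma$ from Proposition~\ref{prop:root2}. By \eqref{eq:key2} we have
$\cG\Phi=\mu_1-2y^\top\mu_Q-c(q-1)$ on $\R^p$. Substituting $x_1=y^\top y$
turns this into a non-negative polynomial in $(y,z)$. It is affine in $z$ and
hence independent of $z$, so $a_{1R}=0$ and $a_{QR}=0$. Its cubic part
$-2(y^\top y)\,y^\top a_{Q1}$ must vanish, so $a_{Q1}=0$. Therefore
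\[
\cG\Phi(x)=a_{11}\Phi(x)+k(y)\qquad\text{with }k\geq0.
\]
Invariance follows from Proposition~\ref{prop:suf}, applied to the single
function $\Phi$ with $K=a_{11}$. Furthermore, any solution satisfies
\begin{align*}
\dd X_Q&=(a_{QQ}X_Q+b_Q)\,\dd t+\sqrt c\,\dd W_Q,\\
\dd\Phi(X)&=(a_{11}\Phi(X)+k(X_Q))\,\dd t+2\sqrt c\,h(\Phi(X))\,\dd W_1.
\end{align*}
For two solutions with the same $W$ and $x_0$, the first equation gives
$X_Q=\wX_Q$. The second equation and Lemma~\ref{lem:yw} then give
$\Phi(X)=\Phi(\wX)$. Thus $\sigma(X)=\sigma(\wX)$, and $X=\wX$ as in
Theorem~\ref{th:poly}.
\end{proof}

\subsection{Conical state space}

Let $p\geq2$, $Q=\{2,\dots,p\}$ and $y=x_Q$. The last theorem of \cite{sv}
concerns an open state space and, as there, initial values in that state space.
We use the same logarithmic argument, which \cite{sv} takes from \cite{mps} and
which goes back to McKean. The change of measure used in \cite{sv} can be left
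out.

\begin{theorem}[{\cite[Theorem~5.16]{sv}}]
Let
\[
\theta(x)=\begin{pmatrix}x_1&y^\top\\ y&x_1\Id\end{pmatrix},\qquad
\cX=\{\theta>0\}=\{x_1>\|y\|\}.
\]
Suppose $a_{1Q}=a_{Q1}^\top$, $a_{11}\Id-a_{QQ}\geq0$ and
$b_1\geq\frac12p+\|b_Q\|$. Then for $\sigma=h(\theta)$ and every $x_0\in\cX$,
equation \eqref{eq:SDE} has a unique strong solution, and this solution stays
in $\cX$.
\end{theorem}

\begin{proof}
Let $\Phi(x)=x_1^2-y^\top y$. Then $\nabla\Phi\,\theta\,\nabla\Phi^\top=4x_1\Phi$
and $\frac12\tr(\nabla^2\Phi\,\theta)=(2-p)x_1$. So on $\cX$,
\[
\Phi\,\cG\log\Phi=\nabla\Phi\,\mu-px_1
=2a_{11}\Phi+2y^\top(a_{11}\Id-a_{QQ})y
+2\bigl((b_1-\tfrac12p)x_1-b_Q^\top y\bigr)\geq2a_{11}\Phi.
\]
Up to the exit time $\tau$ from $\cX$, any solution thus satisfies
$\log\Phi(X_t)\geq\log\Phi(x_0)+2a_{11}t+N_t$, where $N$ is a continuous local
martingale on $[0,\tau)$. On $\{\tau<\infty\}$ we have $\Phi(X_\tau)=0$, and so
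$N_t\to-\infty$ as $t\uparrow\tau$. For a time-changed Brownian motion this has
probability zero. Hence $\tau=\infty$ almost surely. Pathwise uniqueness
follows because $\sigma$ is locally Lipschitz continuous on $\cX$.
\end{proof}

\appendix
\section{Pathwise uniqueness}\label{sec:app}

The following is the square-root case of the argument in \cite{yw}, for which
an elementary smoothing of the absolute value suffices.

\begin{lemma}\label{lem:yw}
Let $Z_1,\dots,Z_k$ be It\^o processes that start at $0$, with
$\dd Z_i=\beta_i\,\dd t+\rho_i\,\dd W$. Suppose that for some constant $C$,
\[
\sum_j|\beta_j|\leq C\sum_j|Z_j|\qquad\text{and}\qquad
\|\rho_i\|^2\leq C|Z_i|\quad\text{for all }i.
\]
Then $Z=0$ almost surely.
\end{lemma}

\begin{proof}
Stopping preserves the hypotheses, so we may assume that $Z$ is bounded. Let
$\phi_\varepsilon(r)=(r^2+\varepsilon^2)^{1/2}$. Then
$|\phi_\varepsilon'|\leq1$, and
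$|r|\phi_\varepsilon''(r)=|r|\varepsilon^2(r^2+\varepsilon^2)^{-3/2}$ lies in
$[0,1]$ and tends to $0$ for every $r$ as $\varepsilon\downarrow0$. By It\^o's
formula,
\[
\E|Z_{i,t}|\leq\E\phi_\varepsilon(Z_{i,t})
\leq\varepsilon+\E\int_0^t|\beta_{i,s}|\,\dd s
+\frac C2\,\E\int_0^t|Z_{i,s}|\,\phi_\varepsilon''(Z_{i,s})\,\dd s.
\]
The last term vanishes as $\varepsilon\downarrow0$, by bounded convergence.
Summing over $i$, we see that $m(t)=\sum_i\E|Z_{i,t}|$ satisfies
$m(t)\leq C\int_0^tm(s)\,\dd s$. Gronwall's lemma gives $m=0$.
\end{proof}

\end{document}
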